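\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\proc}{\mathrm{proc}}
\newcommand{\msg}{\mathrm{msg}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\rE}{\mathrm E}
\newcommand{\rA}{\mathrm A}
\newcommand{\true}{\mathit{tt}}
\newcommand{\dia}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Translation of PDL into CFMs]{A Short Translation of
Propositional Dynamic Logic into Communicating Finite-State Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollig, Kuske, and Meinecke proved that every formula of propositional
dynamic logic (PDL) over finite and infinite message sequence charts is
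equivalent to a communicating finite-state machine of exponential size, with
no bound on the channels. We give a short, self-contained proof. One machine,
built in one step, guesses a coloring of the events and a solution of
shortest-path equations with values in $\{0,1,\infty\}$. The equations cover
all modalities, forward or backward, true or false. The coloring excludes
spurious solutions and also reveals which processes terminate. The resulting
size bounds improve on the original ones in their dependence on the number
of processes.
\end{abstract}

\maketitle

\section{Introduction}

A distributed protocol can be described by what its participants do or by what
its executions should look like. Communicating finite-state machines (CFMs)
\cite{BZ83} are descriptions of the first kind: finite automata connected by
unbounded FIFO channels. Their executions are partial orders called message
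sequence charts (MSCs). Logics interpreted over MSCs provide descriptions of
the second kind. The \emph{synthesis problem} is to pass from a formula to a
CFM whose executions are exactly its models.

Bollig, Kuske, and Meinecke \cite[Theorem~5.2]{BKM10} solved this problem for
a version of Fischer and Ladner's propositional dynamic logic \cite{FL79}, in
which regular expressions describe paths into the future or the past of an
event. The main obstacle arises on infinite MSCs. A machine can guess where
$\dia{\pi}\beta$ holds and check that each guess is supported by a guess at a
neighboring event. But a chain of such supports may go on forever without
reaching $\beta$. Since unboundedly many chains can be in transit in the
channels, no process can keep track of them.

We give a simpler proof of their theorem, based on two observations.

The first concerns colorings. Divide every process into finite blocks, and let
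the color of a block be its number modulo $N+1$, where $N$ is the number of
processes. A simple condition, imposed on senders and receivers alike, forces
a message with equally colored ends to join blocks with the \emph{same
number}. This has two consequences. There is no infinite monochromatic path.
Moreover, a process that stops after two or more blocks has a peer that stops
in the same color. So a process $p$ can prove that it never stops by accepting
in a color reserved for~$p$.

The second concerns formulas. Charge one unit whenever a forward path changes
color. The coloring can be chosen so that every true modality has a witness of
cost at most~$1$. The machine can therefore guess the least costs and check
the usual shortest-path equations. As there is no infinite path of cost~$0$,
every solution of these equations is finite exactly where a witness exists.

The proof consists of four short lemmas and the description of the machine, in
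place of the twenty auxiliary results of \cite[Sections~3--5]{BKM10}. It needs
no separate automata for backward modalities, false forward modalities, and
true forward modalities. It uses no closure property of CFMs, hence no
analysis of acceptance conditions under intersection, and it does not split
into cases according to the set of channels used infinitely often.

\medskip\noindent\textbf{Related Work.}
The closest work is \cite{BKM10} itself, and we retain several of its ideas:
running word automata along the paths of an MSC, coloring the processes in
finite blocks that contain monochromatic messages (Section~3.3 there), and
obtaining such a coloring from a chain of finite downward closed sets
(Lemma~4.14 there). That paper uses two colors and constrains only the blocks
of the receiver, which yields an inequality between block numbers. Our
symmetric condition yields equality, and this is what allows the coloring to
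detect termination. The underlying principle, that counters at the two ends of
a finite channel must finally agree, is used for a separate machine in
\cite[Section~3.2]{BKM10}; see also \cite{BK08} on termination detection.
Our costs $0$ and $1$ play the role of the two verification phases in
\cite{BKM10}, which go back to the breakpoint construction of Miyano and
Hayashi \cite{MH84}. The equations are Bellman's \cite{Bel58}, and using one
message per channel and round recalls the markers of Chandy and Lamport
\cite{CL85}.

Among later results, Mennicke \cite{Men13} treats PDL with converse and repeat
by alternating automata. This gives model checking under a channel bound, but
not a CFM. Bollig, Fortin, and Gastin \cite{BFG21} translate first-order logic
and a star-free PDL into CFMs; these logics lack the general Kleene star. We
know of no proof of the theorem considered here other than the original one.
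None of the results mentioned so far is used below.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:defs} fixes the terminology. Section~\ref{sec:col} treats
colorings, and Section~\ref{sec:local} characterizes the truth of local
formulas by equations. The machine is built in Section~\ref{sec:global}.

\section{Definitions}\label{sec:defs}

We work in the setting of \cite{BKM10}. Let $\cP=\{1,\dots,N\}$ be the set of
processes. A \emph{channel} is a pair $(p,q)$ of distinct processes. The set
$\Sigma_p$ of \emph{actions} of $p$ consists of $p!q$ (send to $q$) and $p?q$
(receive from $q$) for $q\neq p$. Put $\Sigma=\bigcup_p\Sigma_p$.

\subsection{Message sequence charts}

Consider a partial order $(V,\le)$ of \emph{events} with a labeling
$\lambda:V\to\Sigma$ such that each $V_p=\lambda^{-1}(\Sigma_p)$ is a chain and
each event has only finitely many events below it. The relation $\proc$ links
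an event to the next event of its process. The relation $\msg$ links the $i$th
event labeled $p!q$ to the $i$th event labeled $q?p$; its elements are called
\emph{messages}. The triple $M=(V,\le,\lambda)$ is an \emph{MSC} if every event
belongs to a message and ${\le}=(\proc\cup\msg)^*$.

The two events of a message are \emph{partners}. A \emph{path} in $M$ follows
edges of $\proc\cup\msg$, so it never repeats an event. A process $p$ is called
empty, finite, or infinite if $V_p$ is.

\subsection{Propositional dynamic logic}

Path expressions $\pi$, local formulas $\alpha$, and global formulas $\varphi$
are generated by the following grammar, where $\sigma\in\Sigma$:
\begin{align*}
\pi&::=\proc\mid\msg\mid\{\alpha\}\mid\pi;\pi\mid\pi+\pi\mid\pi^*\\
\alpha&::=\true\mid\sigma\mid\alpha\lor\alpha\mid\neg\alpha
        \mid\dia{\pi}\alpha\mid\dia{\pi}^{-1}\alpha\\
\varphi&::=\rE\alpha\mid\rA\alpha\mid\varphi\lor\varphi\mid\varphi\land\varphi
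\end{align*}
Thus $\pi$ is a regular expression whose letters are $\proc$, $\msg$, and
\emph{tests} $\{\alpha\}$. Its size $s(\pi)$ is the number of occurrences of
letters, a test counting as one letter.

Local formulas are evaluated at events. The formula $\true$ always holds,
$\sigma$ holds at $v$ iff $\lambda(v)=\sigma$, and $\lor,\neg$ have their usual
meaning. To \emph{execute} a word from $v$, start at $v$ and read the word from
left to right. A letter $\proc$ or $\msg$ requires a move along an edge of that
kind, and a test $\{\alpha\}$ requires that $\alpha$ hold at the current event.
The \emph{forward modality} $\dia{\pi}\beta$ holds at $v$ iff some word in the
language of $\pi;\{\beta\}$ can be executed from $v$. The \emph{backward
modality} $\dia{\pi}^{-1}\beta$ is defined in the same way with all edges
reversed. This is the inductive semantics of \cite{BKM10}, unfolded.

The \emph{basic} global formulas $\rE\alpha$ and $\rA\alpha$ say that $\alpha$
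holds at some event and at every event, respectively. This determines the
relation $M\models\varphi$. We write $\sub(\varphi)$ for the set of local
formulas occurring in $\varphi$, including those inside tests.

\subsection{Communicating finite-state machines}

A \emph{CFM} consists of a finite set $C$ of control messages; for each process
$p$, a finite set $S_p$ of local states, an initial state $\iota_p\in S_p$, and
transitions ${\to_p}\subseteq S_p\times\Sigma_p\times C\times S_p$; and a set
$F\subseteq\prod_pS_p$.

A \emph{run} on $M$ assigns to each $v\in V_p$ a state $\rho(v)\in S_p$ and a
control message $\mu(v)\in C$. Partners must have the same control message, and
$(s,\lambda(v),\mu(v),\rho(v))$ must belong to $\to_p$, where $s$ is the state
at the preceding event of $p$, or $\iota_p$ if there is none. A state is
\emph{cofinal} on an infinite process if it occurs there infinitely often. On a
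finite process, the only cofinal state is the last one, which is $\iota_p$ for
an empty process (as in \cite[Section~6.1]{BKM10}). The CFM \emph{accepts} $M$
if there are a run and a tuple $(s_p)_{p\in\cP}\in F$ with each $s_p$ cofinal
on~$p$.

Note that $F$ cannot ask directly whether a state is the last one or recurs
infinitely often.

\section{Colorings of MSCs}\label{sec:col}

A \emph{coloring} of an MSC $M$ is a map $c:V\to\{0,\dots,N\}$ such that the
first event of each nonempty process has color $0$ and, along each
$\proc$-edge, the color either stays the same or increases by $1$ modulo $N+1$.
The maximal monochromatic intervals of a process are its \emph{blocks}. We
number them $0,1,2,\dots$ on each process, and call the number $t(v)$ of the
block of $v$ the \emph{level} of $v$. Thus $c(v)=t(v)\bmod(N+1)$. An event is
\emph{synchronized} if it has the same color as its partner.

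\begin{defi}
A coloring is \emph{admissible} if
\begin{enumerate}[(C1)]
\item all blocks are finite, and
\item whenever an action $\sigma\in\Sigma_p$ occurs outside block $0$, every
block of $p$ contains a synchronized event labeled $\sigma$.
\end{enumerate}
\end{defi}

\begin{lem}\label{L-col-sound}
For every admissible coloring, the following hold.
\begin{enumerate}[\upshape(a)]
\item A synchronized event has the same level as its partner.
\item There is no infinite monochromatic path.
\item If a process has a last block, with number $k\ge1$, then some other
process also has last block $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) List the monochromatic messages of a channel in FIFO order as
$(u_1,v_1),(u_2,v_2),\dots$. By (C2), either all $u_i$ lie in block $0$, or
every block of the sender contains some $u_i$. In both cases, the sequence
$t(u_i)$ starts at $0$ and grows in steps of $0$ or $1$. The same holds for
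$t(v_i)$. So the difference $t(v_i)-t(u_i)$ starts at $0$ and changes by at
most $1$ in each step. Being always a multiple of $N+1\ge2$, it remains $0$.

(b) By (a), a monochromatic path stays on one level. By (C1), each level has
only finitely many events.

(c) Let $k\ge1$ be the last block of $p$. By (C2), it contains a synchronized
event. By (a), the partner $v$ of this event lies in block $k$ of a process
$q\ne p$. If $q$ had a block $k+1$, then, by (C2), this block would contain a
synchronized event labeled $\lambda(v)$. Its partner would lie in block $k+1$
of $p$, which does not exist.
\end{proof}

So every infinite path changes color infinitely often. In contrast, prescribed
finite paths can be made to change color at most once.

\begin{lem}\label{L-col-exists}
Let a finite set $W(v)\subseteq V$ be given for every event $v$. There is an
admissible coloring in which all events of finite processes have color $0$, and
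every path from an event $v$ to an element of $W(v)$ changes color at most
once.
\end{lem}

\begin{proof}
Put $D_{-1}=\emptyset$. For $k\ge0$, let $D_k$ be the downward closure of the
following events:
\begin{enumerate}[$\bullet$]
\item the elements of $D_{k-1}$ and of $W(v)$ for $v\in D_{k-1}$;
\item all events of the channels that carry finitely many messages;
\item for each other channel, the two events of one message that has neither
event in $D_{k-1}$.
\end{enumerate}
By induction, each $D_k$ is finite, so the messages in the last item exist. A
finite process is contained in $D_0$. An infinite process uses some channel
infinitely often and hence gains an event in every round. As the $D_k$ are
downward closed, they exhaust $V$.

Let $t(v)=\min\{k\mid v\in D_k\}$. This function is monotone with respect to
$\le$. It is $0$ on finite processes, and on an infinite process it takes each
value a finite, nonzero number of times. Hence $c=t\bmod(N+1)$ is a coloring
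with level function $t$, and (C1) holds. An action that occurs outside $D_0$
belongs to a channel with infinitely many messages. The message chosen for that
channel in round $k$ has both events on level $k$, which gives (C2). Finally,
along a path from $v$ to $w\in W(v)$, the level never decreases, and
$t(w)\le t(v)+1$.
\end{proof}

\section{Translation of local formulas}\label{sec:local}

Fix a global formula $\varphi$. We first express all its modalities by
reachability in one graph, and then replace reachability by equations between
neighboring events.

\subsection{The path graph}

For each modality $\theta=\dia{\pi}\beta$ or $\theta=\dia{\pi}^{-1}\beta$ in
$\sub(\varphi)$, take a nondeterministic word automaton $\cC_\theta$ for the
regular expression $\pi;\{\beta\}$. The standard position automaton
\cite{Glu61} has $s(\pi;\{\beta\})+1$ states, a single initial state
$\kappa_\theta$, and no $\varepsilon$-transitions. Let $K$ be the disjoint
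union of the state sets.

Let $M$ be an MSC. A \emph{valuation} $\nu$ assigns a subset of $\sub(\varphi)$
to every event. The \emph{true} valuation $\nu_M$ assigns to $v$ the formulas
that hold at $v$. Given $\nu$, write $\kappa\Rightarrow_v\kappa'$ if state
$\kappa'$ can be reached from $\kappa$ by reading a possibly empty sequence of
tests $\{\alpha\}$ with $\alpha\in\nu(v)$. The graph $G_\nu$ has vertex set
$V\times K$. For a state $\kappa$ of $\cC_\theta$,
\begin{enumerate}[$\bullet$]
\item $(v,\kappa)$ is a \emph{goal} if $\kappa\Rightarrow_v\kappa'$ for some
final state $\kappa'$;
\item there is an arc $(v,\kappa)\to(v',\kappa'')$ if
$\kappa\Rightarrow_v\kappa'$ for some transition $(\kappa',a,\kappa'')$ of
$\cC_\theta$ with $a\in\{\proc,\msg\}$, where $(v,v')\in a$ if $\theta$ is
forward, and $(v',v)\in a$ if $\theta$ is backward.
\end{enumerate}
Suppose that $\nu$ and $\nu_M$ agree, at all events, on the formulas tested by
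$\cC_\theta$. Then a path from $(v,\kappa_\theta)$ to a goal is just an
accepting run of $\cC_\theta$ on a word executable from $v$, cut after each
letter $\proc$ or $\msg$. Under this assumption, therefore,
\begin{equation}\label{E-reach}
\theta\text{ holds at }v\iff
\text{a goal is reachable from $(v,\kappa_\theta)$ in $G_\nu$.}
\end{equation}

\subsection{The shortest-path equations}

Given a coloring, an arc $(v,\kappa)\to(v',\kappa')$ has \emph{cost} $1$ if it
belongs to a forward modality and $c(v)\ne c(v')$. All other arcs have
cost~$0$.

A map $r:V\times K\to\{0,1,\infty\}$ determines a valuation $\nu_r$. A modality
$\theta$ belongs to $\nu_r(v)$ iff $r(v,\kappa_\theta)<\infty$, and $\true$,
$\sigma$, $\lor$, and $\neg$ are evaluated by their usual rules. Note that
$\nu_r(v)$ depends only on $\lambda(v)$ and $r(v,\cdot)$.

\begin{defi}
A \emph{certificate} for $M$ is a pair $(c,r)$ of an admissible coloring and a
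map $r:V\times K\to\{0,1,\infty\}$ such that every vertex $x$ of $G_{\nu_r}$
satisfies
\begin{equation}\label{E-bellman}
r(x)=\begin{cases}
0&\text{if $x$ is a goal,}\\
\min\{\cost(x,y)+r(y)\mid x\to y\}&\text{otherwise.}
\end{cases}
\end{equation}
The right-hand side is computed in $\mathbb N\cup\{\infty\}$, with
$\min\emptyset=\infty$. In particular, the equation fails if that side
equals~$2$.
\end{defi}

\begin{lem}\label{L-cert-sound}
If $(c,r)$ is a certificate for $M$, then $\nu_r=\nu_M$.
\end{lem}

\begin{proof}
We claim that $r(x)<\infty$ iff a goal is reachable from $x$ in $G_{\nu_r}$. By
\eqref{E-bellman}, $r$ is finite at goals, and finite at $x$ whenever it is
finite at a successor of $x$. This gives one direction. Conversely, let
$r(x)<\infty$. Starting from $x$, follow arcs that attain the minimum in
\eqref{E-bellman} as long as no goal is reached. Each arc lowers $r$ by its
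cost, so the total cost is at most~$1$. Suppose the walk were infinite. For a
backward modality, it would give infinitely many events below its first event.
For a forward modality, it would give an infinite path with at most one change
of color, contrary to Lemma~\ref{L-col-sound}(b). So the walk reaches a goal,
and the claim holds.

Now $\nu_r$ and $\nu_M$ agree on each formula of $\sub(\varphi)$ by structural
induction. Atomic formulas and Boolean connectives are immediate. For a
modality $\theta$, the formulas tested by $\cC_\theta$ are proper subformulas
of $\theta$. Hence \eqref{E-reach} applies to $\nu_r$, and the claim completes
the step.
\end{proof}

\begin{lem}\label{L-cert-exists}
Every MSC has a certificate in which all events of finite processes have
color~$0$.
\end{lem}

\begin{proof}
For each vertex $(v,\kappa)$ from which a goal of $G_{\nu_M}$ is reachable,
choose one such goal $(w,\kappa')$ and put $w$ into $W(v)$. Then
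$|W(v)|\le|K|$. Take the coloring $c$ from Lemma~\ref{L-col-exists}. Let $r(x)$
be the least cost of a path from $x$ to a goal in $G_{\nu_M}$, or $\infty$ if
there is no such path. A path to the chosen goal costs $0$ for a backward
modality and at most $1$ for a forward one. So $r$ has values in
$\{0,1,\infty\}$. Splitting off the first arc of a path shows that $r$
satisfies \eqref{E-bellman} in $G_{\nu_M}$. Finally, \eqref{E-reach} applied to
$\nu_M$ gives $\nu_r=\nu_M$, so this graph is $G_{\nu_r}$.
\end{proof}

\section{Translation of global formulas}\label{sec:global}

It remains to let a CFM guess a certificate and read off the value of
$\varphi$.

\begin{thm}\label{T-main}
From a global PDL formula $\varphi$, one can construct a CFM $\cA$ that accepts
exactly the finite and infinite MSCs satisfying $\varphi$.

Suppose that $\varphi$ contains $\ell$ basic global formulas and $m$ modalities
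$\dia{\pi}\beta$ or $\dia{\pi}^{-1}\beta$, each with $s(\pi;\{\beta\})\le n$.
Then $\cA$ has $2^{O(mn+\ell+N)}$ local states per process and
$(N+1)^2\cdot2^{O(mn)}$ control messages.
\end{thm}

These bounds imply those of \cite[Theorem~5.2]{BKM10}, which are
$2^{O(m(n+N)+N\ell+N^2)}$ local states and $2^{O(\ell+mn+N^2)}$ control
messages.

\begin{proof}
Let $\Gamma=\{0,\dots,N\}\times\{0,1,\infty\}^K$ be the set of \emph{tags}. We
encode a pair $(c,r)$ by giving each event $v$ the tag $(c(v),r(v,\cdot))$. The
equations \eqref{E-bellman} for the vertices $(v,\kappa)$ can be checked from
$\lambda(v)$ and four tags: those of $v$, of its partner, and of its
predecessor and successor on the process. Here $\bot$ stands for a missing
neighbor. Say that $v$ \emph{settles} $\rE\alpha$ if $\alpha\in\nu_r(v)$, and
that it settles $\rA\alpha$ if $\alpha\notin\nu_r(v)$.

\medskip\noindent\emph{States and transitions.}
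Let $C=\Gamma^2$. When process $p$ executes an action $\sigma$, it guesses the
tag $\gamma$ of the event and the tag $\bar\gamma$ of its partner. The control
message is $(\gamma,\bar\gamma)$ for a send and $(\bar\gamma,\gamma)$ for a
receive, so partners agree on both tags. The process also \emph{announces} a
value $\gamma^+\in\Gamma\cup\{\bot\}$ for its next event. It then enters a
state, distinct from $\iota_p$, that consists of $\gamma$, $\gamma^+$, and
\begin{enumerate}[$\bullet$]
\item a set $I\subseteq\Sigma_p$, guessed at the first event and never changed;
\item a bit telling whether the current block is block $0$;
\item the set $J\subseteq\Sigma_p$ of labels of the synchronized events seen in
the current block;
\item the set $H$ of basic global subformulas of $\varphi$ settled on $p$ so
far.
\end{enumerate}
The last three components take the current event into account, and are
determined by the previous state, $\sigma$, $\gamma$, and $\bar\gamma$. The
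\emph{color} of a state is that of $\gamma$. A state is \emph{closing} if
$\gamma^+$ is $\bot$ or a tag of a different color. The transition is allowed
iff the following hold.
\begin{enumerate}[(T1)]
\item At the first event, $\gamma$ has color $0$. At a later event, $\gamma$ is
the value announced by the previous state, and its color exceeds the previous
color by $0$ or $1$ modulo $N+1$.
\item Outside block $0$, we have $\sigma\in I$. If the new state is closing,
then $I\subseteq J$.
\item The equations \eqref{E-bellman} hold at the current event when evaluated
with $\sigma$, $\gamma$, $\bar\gamma$, the previous tag ($\bot$ at the first
event), and $\gamma^+$.
\end{enumerate}

\medskip\noindent\emph{Acceptance.}
A tuple $(s_p)_{p\in\cP}$ belongs to $F$ iff the following hold.
\begin{enumerate}[(F1)]
\item Each $s_p$ is $\iota_p$, or has color $0$ and announces $\bot$, or has
color $p$ and announces a tag of a different color.
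\item Let $H^*$ be the union of the sets $H$ in the states $s_p\neq\iota_p$.
Then $\varphi$ evaluates to true if we read $\rE\alpha$ as true iff
$\rE\alpha\in H^*$, and $\rA\alpha$ as true iff $\rA\alpha\notin H^*$.
\end{enumerate}
The set $H$ only grows along a process, so a cofinal state carries its final
value. Together with Lemma~\ref{L-cert-sound}, this shows:
\begin{quote}
$(*)$ If the tags of a run form a certificate, then a tuple of cofinal states
satisfies (F2) iff $M\models\varphi$.
\end{quote}

\medskip\noindent\emph{Every model is accepted.}
Let $M\models\varphi$, and take a certificate from Lemma~\ref{L-cert-exists}.
Let each process guess and announce the tags correctly, and let $I$ be the set
of its actions that occur outside block $0$. This defines a run, where (T2)
follows from (C2). A nonempty finite process ends in color $0$, announcing
$\bot$. An infinite process $p$ completes infinitely many blocks of color $p$,
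so one state of the third kind in (F1) occurs infinitely often. Thus some tuple
of cofinal states satisfies (F1). By $(*)$, it belongs to $F$.

\medskip\noindent\emph{Every accepted MSC is a model.}
Consider a run with a tuple $(s_p)_{p\in\cP}\in F$ of cofinal states, and let
$(c,r)$ be given by its tags. By (T1), $c$ is a coloring, and all announcements
are correct except possibly at the last event of a finite process. By (F1),
every nonempty process has a cofinal closing state. Hence all blocks are
finite, and the state at the last event of every block is closing. Now (T2)
gives (C2), so $c$ is admissible.

Suppose that the last event of a finite process $p$ announces a tag instead
of~$\bot$. By (F1), its color is $p\neq0$, so it lies outside block $0$. By
Lemma~\ref{L-col-sound}(c) and (C1), another process $q$ is finite and also
ends in color $p$. But (F1) allows $q$ to end only in color $0$ or $q$, a
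contradiction.

Thus all announcements are correct, and (T3) says that $r$ satisfies
\eqref{E-bellman}. So $(c,r)$ is a certificate, and $M\models\varphi$ by $(*)$.

\medskip\noindent\emph{Size.}
We have $|K|\le m(n+1)$, $|\Gamma|=(N+1)\,3^{|K|}$, and $|\Sigma_p|=2(N-1)$.
There are $|\Gamma|^2$ control messages and at most
\[
1+2\,|\Gamma|\,(|\Gamma|+1)\cdot16^{N-1}\cdot2^{\ell}
\]
local states per process. Conditions (T1)--(T3), (F1), and (F2) are finite
checks, so the construction is effective.
\end{proof}

\section{Open questions}

The sets $I$ and $J$ are the only reason why the number of local states in
Theorem~\ref{T-main} is exponential in $N$. We do not know whether a polynomial
dependence on $N$ can be achieved.

Bollig, Kuske, and Meinecke also ask about path expressions that mix forward
and backward steps. Our argument does not address that question. With mixed
steps, the path graph may contain cycles of cost $0$, and then
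\eqref{E-bellman} no longer characterizes reachability.

\end{document}
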